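\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\renewcommand{\refname}{Bibliography}

\begin{document}
\noindent G\'eom\'etrie alg\'ebrique/ {\it Algebraic geometry.}

\medskip
\noindent{\large Extensions quadratiques de $\Q(\zeta_{12})$ dont le $n$-rang
du groupe des classes est $\geq 4$.}

\medskip
\noindent{\bf R\'esum\'e.-} Pour tout entier $n$, nous construisons sur le corps
fixe $\Q(\zeta_{12})$ une courbe hyperelliptique dont la jacobienne contient un
groupe $(\Z/n\Z)^6$ de points rationnels. Ce corps a par suite une infinit\'e
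d'extensions quadratiques de $n$-rang $\geq 4$. Pour $n$ impair, nous obtenons
le $n$-rang $8$ sur tout corps de nombres contenant $\zeta_n$ et $\zeta_{24}$.

\medskip
\noindent{\large Quadratic extensions of $\Q(\zeta_{12})$ whose $n$-rank is
$\geq 4$.}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.-} For every integer $n$, we construct over the fixed
field $\Q(\zeta_{12})$ a hyperelliptic curve whose Jacobian contains a group
$(\Z/n\Z)^6$ of rational points. This field therefore has infinitely many
quadratic extensions whose class group has $n$-rank $\geq 4$. For odd $n$, we
obtain $n$-rank $8$ over every number field containing $\zeta_n$ and
$\zeta_{24}$.

\vspace{4ex}

We write $\Cl K$ for the ideal class group of a number field $K$, and $\zeta_n$
for a primitive $n$-th root of unity. The $n$-rank $\rk_n A$ of a finite abelian
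group $A$ is the largest $r$ such that $A$ has a subgroup, or equivalently a
quotient, isomorphic to $(\Z/n\Z)^r$. Throughout, $k=\Q(\zeta_{12})$.

\begin{theo}
Let $n\geq 2$.

{\rm a)} There is a hyperelliptic curve over $k$ whose Jacobian has a group of
$k$-rational points isomorphic to $(\Z/n\Z)^6$.

{\rm b)} There are infinitely many quadratic extensions $L$ of $k$ with
$\rk_n\Cl L\geq 4$.
\end{theo}

\begin{theo}
Let $n\geq 2$.

{\rm a)} The elliptic curve $U^3-V^3=2$ has a double cover, defined over $k$,
whose Jacobian has a group of $k$-rational points isomorphic to $(\Z/n\Z)^8$.

{\rm b)} If $n$ is odd, every number field $K$ containing $\zeta_n$ and
$\zeta_{24}$ has infinitely many quadratic extensions $L$ with
$\rk_n\Cl L\geq 8+\rk_n\Cl K$.
\end{theo}

One expects the $n$-rank to be unbounded among the quadratic extensions of any
given number field (\cite{BG}, Conjecture 1.2). Yamamoto \cite{Y} reached
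$n$-rank $2$ for imaginary quadratic fields and every $n$. Gillibert and Levin
\cite{GL} derived this from hyperelliptic Jacobians over $\Q$ containing
$(\Z/n\Z)^2$, and their survey \cite{GLs} gives $2$ as the best torsion rank
known for all $n$. More is known for a few small $n$; in particular Mestre
\cite{M} obtained $5$-rank $3$ from a hyperelliptic curve covering three
elliptic curves with a $5$-isogeny. Over a field containing $\zeta_p$, $p$ an
odd prime, Bilu and Gillibert obtained $3+\rk_p\Cl K$ (\cite{BG}, Theorem 1.7).
The point of Theorem 1 is that the base field does not depend on $n$. We do not
prove unboundedness, and we do not improve the known bounds for quadratic
extensions of $\Q$.

\medskip
As in \cite{M}, we start from a curve with several maps to elliptic curves. But
rational torsion on elliptic curves is available for only finitely many $n$, and
we replace it by a variable point which is divisible by $n$. If $P=nQ$ and the
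Poincar\'e bundle is trivial along $(P,R)$, then along $(Q,R)$ it has order
dividing $n$. On fibres over rings of integers, the Poincar\'e bundle gives the
class group pairing of Mazur and Tate \cite{MT}; curves along which it is
trivial are also the starting point of Edixhoven and Lido \cite{EL}, for another
purpose. The passage from torsion line bundles to ideal classes follows
\cite{M}, \cite{GL} and \cite{BG}.

Let $E$ be an elliptic curve over a scheme $S$, identified with its dual, and
$\mathcal P$ the Poincar\'e bundle on $E\times_S E$, rigidified along the zero
sections. For $S$-morphisms $A,B:T\to E$, put $\br AB=(A,B)^*\mathcal P$. This
line bundle is additive in $A$ and in $B$, through canonical isomorphisms which
commute with base change. For an isogeny $\varphi$ with dual $\hat\varphi$, one
has $\br{\varphi A}{B}\simeq\br{A}{\hat\varphi B}$. In particular
$\br{\alpha A}{\alpha B}\simeq\br AB$ for every automorphism $\alpha$ of $E$.
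Curves are smooth, projective and geometrically connected.

\medskip
{\sc Lemma.-} {\it Let $E$ be an elliptic curve over $k$, and $\pi:C\to E$ a
ramified double cover, with involution $\iota$. Let $M$ be a finitely generated
group of $k$-morphisms $C\to E$, whose nonzero elements are nonconstant. Suppose
that, for all $R\in M$, one has $R\circ\iota=-R$ and $\br\pi R$ is trivial. For
$N\geq1$, let
$$C_N=\{(p,Q)\in C\times E\;:\;\pi(p)=NQ\}.$$
Then $R\mapsto\br QR$ is a homomorphism $M\to\Pic(C_N)[N]$. There is an integer
$c\geq1$, independent of $N$, such that $cR\in NM$ whenever $\br QR$ is trivial
over $\bar k$.}

\medskip
{\it Proof.} The curve $C_N$ is \'etale over $C$. It is geometrically connected,
since $Q:C_N\to E$ is a ramified double cover. The first assertion follows from
$\br QR^{\otimes N}\simeq\br\pi R$.

Now work over $\bar k$, and suppose $\br QR$ trivial. Let $T\in E[N]$. The
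automorphism $(p,Q)\mapsto(p,Q+T)$ transforms $\br QR$ into
$\br QR\otimes\br TR$. So the line bundle $\br TR$ on $C$ becomes trivial on
$C_N$. By descent, it is attached to a character of the Galois group $E[N]$ of
$C_N/C$. It is therefore the pullback by $\pi$ of the line bundle on $E$ attached
to the same character, and so it is invariant under $\iota$. On the other hand
$\iota^*\br TR=\br T{-R}$. Hence $\br T{2R}$ is trivial on $C$.

Let $J$ be the Jacobian of $C$, and $u_R:E\to J$ the homomorphism
$T\mapsto\br TR$. The map $u:M\to\Hom_{\bar k}(E,J)$ is additive, and it is
injective because $u_R\neq0$ when $R$ is nonconstant. We have shown that $2u_R$
kills $E[N]$, so $2u_R=Nu'$ for some $u'\in\Hom_{\bar k}(E,J)$. Let $c_0$ be the
order of the torsion subgroup of the finitely generated group
$\Hom_{\bar k}(E,J)/u(M)$. Then $c_0u'\in u(M)$, and $c=2c_0$ has the required
property.

\medskip
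In Section 1 we construct an elliptic curve $E$ and a double cover $C$ with the
following properties:

i) There is a group $M$ of rank $6$ satisfying the hypotheses of the Lemma.

ii) The automorphism $-1$ of $E$ lifts to an involution of $C$ which changes
each $R\in M$ into $-R$.

By ii), the line bundles of the Lemma give torsion points on the Jacobian of a
hyperelliptic quotient $X$ of $C_N$. We then specialize them at quadratic points
of $X$, where units account for a loss of at most $2$ in the rank. Section 2
treats a second curve, for which $M$ has rank $8$.

\medskip
{\sc Remark.-} To apply the Lemma, it is enough to know that the bundles
$\br\pi R$ have finite order, for one can then replace $M$ by a multiple. They
have degree $0$, since $\iota^*$ inverts them. Also, a line bundle on a curve
over $k$ is trivial as soon as it is trivial over $\bar k$.

\section{Construction of the curve $X$}

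\subsection{Construction of $E$ and $C$}

Write $k=\Q(i,\beta)$, with $i^2=-1$ and $\beta^2=-3$, and put
$\omega=(-1+\beta)/2$. Let $E$ be the elliptic curve
$$y^2=x^3+\beta x.$$
The ring $\Z[i]$ acts on it by $[i](x,y)=(-x,iy)$. Let $\pi:C\to E$ be the double
cover given by
$$s^2=f(x),\qquad f(x)=\beta\,(x^4-\beta x^2+\beta^2).$$
On $C$ we have
$$(ys)^2=\beta x\,(x^6+\beta^3).$$
The polynomial on the right is separable, so $\pi$ has eight branch points.
Denote by $\iota$ the involution $s\mapsto-s$ of $C$, and by $\sigma$ the
involution $y\mapsto -y$. Put
$$R_1=\Bigl(\frac{x^3}{\beta},\ \frac{xys}{3}\Bigr),\qquad
R_2=\Bigl(\frac{x}{\beta}+\frac1x,\ \frac{ys}{3x^2}\Bigr),\qquad
R_3=\Bigl(\frac{\omega x}{\beta}+\frac1{\omega x},\ \frac{ys}{3x^2}\Bigr).$$
These are morphisms $C\to E$. Indeed, since $\beta^4=9$,
$$\Bigl(\frac{x^3}\beta\Bigr)^3+x^3=\frac{x^3(x^6+\beta^3)}{\beta^3}
=\Bigl(\frac{xys}3\Bigr)^2;$$
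and, since $\beta=-3/\beta$, the first coordinate $\xi$ of $R_2$ or $R_3$
satisfies
$$\xi^3+\beta\xi=\frac{x^3}{\beta^3}+\frac1{x^3}=\Bigl(\frac{ys}{3x^2}\Bigr)^2.$$
We have $R_j\circ\iota=R_j\circ\sigma=-R_j$ and $\pi\circ\sigma=-\pi$.

The pullbacks of the form $dx/y$ by $R_1$, $R_2$, $R_3$ are the products of
$3\,dx/(\beta ys)$ by
$$3x,\qquad x^2-\beta,\qquad \omega x^2-\omega^2\beta$$
respectively. They are linearly independent over $k$. So
$M_0=\Z[i]R_1+\Z[i]R_2+\Z[i]R_3$ is a free abelian group of rank $6$, whose
nonzero elements are nonconstant. Let us show that $\br\pi R^{\otimes 8}$ is
trivial for all $R\in M_0$.

\medskip
{\it The case $R\in\Z[i]R_2+\Z[i]R_3$.} The automorphism
$\tau(x,y,s)=(-x,iy,s)$ of $C$ has order $4$, and satisfies
$\pi\circ\tau=[i]\pi$ and $R\circ\tau=[i]R$. So the class of $\br\pi R$ is
invariant under $\tau$, and its fourth power is the pullback of its norm to
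$C/\langle\tau\rangle$. This quotient is the conic
$s^2=\beta(t^2-\beta t+\beta^2)$, where $t=x^2$. The norm has degree $0$, so it
is trivial.

\medskip
{\it The case $R=R_1$ or $R=[i]R_1$.} By the usual formula for $\mathcal P$, the
bundle $\br\pi R^{\otimes2}\simeq\br\pi R\otimes\br\pi{-R}^{-1}$ is, up to
inversion, the one attached to the divisor
$$\Delta=(\pi+R)^*(O)-(\pi-R)^*(O).$$
We have $\sigma^*\Delta=\Delta$ and $\iota^*\Delta=-\Delta$. On the support of
$\Delta$ one has $x=\pm x^3/\beta$, that is, $x=0$, $x=\infty$ or
$x^2=\pm\beta$.

Let $\rho:C\to C'=C/\langle\sigma\rangle$ be the quotient map; $C'$ is the curve
$s^2=f(x)$, of genus $1$. Over $\bar k$, the divisor $\rho_*\Delta$ is an
integral combination of divisors $p-\iota p$, with $p$ above one of the values of
$x$ just listed. The involution $(x,s)\mapsto(-x,s)$ of $C'$ fixes the points
above $0$ and $\infty$. For $\varepsilon=\pm1$, the involution
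$$(x,s)\mapsto(\varepsilon\beta/x,\ \varepsilon\beta s/x^2)$$
of $C'$ fixes the points where $x^2=\varepsilon\beta$. The quotient of a curve of
genus $1$ by an involution with a fixed point has genus $0$. In each case,
therefore, $2p$ and $2\iota p$ are linearly equivalent. Hence
$4\Delta=\rho^*(2\rho_*\Delta)$ is principal.

\medskip
The group $M=8M_0$ thus satisfies the hypotheses of the Lemma. Let $c$ be the
integer which the Lemma provides.

\subsection{Construction of $X$}

Let $m\geq 2$ be an integer, and $N=2cm$. Let $(z,w)$ be the coordinates of $Q$,
and $\phi_N$ the rational function of degree $N^2$ which gives the abscissa of
$NQ$ in terms of $z$. The involution $(p,Q)\mapsto(\sigma p,-Q)$ of $C_N$, again
denoted by $\sigma$, has as quotient the hyperelliptic curve
$$X:\qquad s^2=f(\phi_N(z)).$$
The critical values of $\phi_N$ are abscissas of points of $E[2]$, and none of
them is a root of $f$. So $X$ has genus $2N^2-1$.

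For $R\in M$, let $\nu(R)\in\Pic(X)[N]$ be the norm of $\br QR$. Its pullback to
$C_N$ is
$$\br QR\otimes\br{-Q}{-R}\simeq\br Q{2R}.$$
If $\nu(R)$ is trivial over $\bar k$, the Lemma gives $2cR\in NM$, that is,
$R\in mM$. So the finite group $\nu(M)$ has $M/mM\simeq(\Z/m\Z)^6$ as a quotient.
Taking $m=n$, we obtain Theorem 1 a).

\subsection{Conditions on $z$ for the $n$-rank of $\Cl L$ to be $\geq4$}

From now on, $m=24n$. For a finite extension $L$ of $k$, let $\OO_L$ be its ring
of integers {\it with $6$ inverted}. The ring $\OO_k$ is principal, and $\beta$
and the discriminant of $x(x^6+\beta^3)$ are units in it. So $E$ and $C$ have
smooth projective models $\mathcal E$ and $\mathcal C$ over $\OO_k$, with
geometrically connected fibres. By the N\'eron mapping property, $\pi$ and the
elements $R$ of $M$ extend to morphisms $\mathcal C\to\mathcal E$. The bundle
$\br\pi R$ is then trivial on $\mathcal C$: it is trivial on the generic fibre,
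and every vertical divisor is principal.

Let $S_1,\dots,S_6$ be a basis of $M$. For each $j$, choose a trivialization
$\theta_j$ of $\br\pi{S_j}$ on $\mathcal C$, and a nonzero rational section $e_j$
of $\br Q{S_j}$ on $C_N$. Using the canonical isomorphism
$\br Q{S_j}^{\otimes N}\simeq\br\pi{S_j}$, put
$$g_j=\theta_j(e_j^{\otimes N})\in k(C_N),\qquad
h_j=g_j\cdot\sigma^*g_j\in k(X).$$
For $a\in\Z^6$, put $h^a=\prod_jh_j^{a_j}$. These functions have two properties.

\medskip
i) {\it If $a\notin m\Z^6$, then $h^a$ is not an $N$-th power in $\bar k(X)$.}
Indeed $\dv h^a$ is $N$ times a divisor of class $\nu(\sum a_jS_j)$, and this
class is nontrivial over $\bar k$ by 1.2.

\medskip
ii) {\it If $L/k$ is finite and $p\in X(L)$ lies outside a fixed finite subset of
$X(\bar k)$, then $h_j(p)$ generates the $N$-th power of a fractional ideal of
$\OO_L$.} To see this, let $p'$ be a point of $C_N$ outside $\dv e_j$, defined
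over a finite extension $L'$ of $k$. Its two projections extend to points of
$\mathcal C(\OO_{L'})$ and $\mathcal E(\OO_{L'})$. We obtain an invertible
$\OO_{L'}$-module $\br{Q(p')}{S_j(p')}$, which can be written
$\mathfrak a^{-1}e_j(p')$ for some fractional ideal $\mathfrak a$. Its $N$-th
power is mapped onto $\OO_{L'}$ by $\theta_j$, so $g_j(p')$ generates
$\mathfrak a^N$. It remains to take the norm along the fibre of $C_N\to X$ above
$p$.

\medskip
To $z\in k$ we attach a point $p$ of $X$ above $z$, and the field
$$L=k(p)=k\Bigl(\sqrt{f(\phi_N(z))}\Bigr).$$
We discard the finitely many $z$ excluded by ii), and impose first
\begin{equation}
z-6^{-e}\ \hbox{ is an algebraic integer,}
\end{equation}
where $e$ is a fixed large integer.

The field $k$ has one prime above $2$ and one above $3$; let $\pp$ be either of
them. As $\phi_N(\infty)=\infty$, condition (1) makes $\phi_N(z)$ large in
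$k_\pp$. So $f(\phi_N(z))$ is the product of $\beta$ and a nonzero square of
$k_\pp$. Now $\beta$ is not a square in $k_\pp$. Above $3$, it is a uniformizer.
Above $2$, if it were a square in $\Q_2(\beta,i)$, then $\beta$ or $-\beta$ would
be a square in $\Q_2(\beta)$; but their norm $3$ is not a square in $\Q_2$.

Thus $L/k$ is quadratic, and $L$ has only two primes above $6$. The groups
$\OO_L^*$ and $\OO_k^*$ have ranks $5$ and $3$, so $W=\OO_L^*/\OO_k^*$ has rank
$2$. The map $u\mapsto u/\bar u$, where $\bar u$ is the conjugate of $u$ over
$k$, embeds the torsion of $W$ in the group of roots of unity of $L$. This last
group has order $12$ or $24$. Hence $W^{24}$ is generated by two elements.

Our second condition is
\begin{equation}
u\,h^a(p)\notin L^{*N}\qquad\hbox{for all $u\in\OO_k^*$ and all
$a\in\Z^6$ with $a\notin m\Z^6$.}
\end{equation}
It depends only on $a$ modulo $N$ and on $u$ modulo $N$-th powers, so it involves
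finitely many pairs $(u,a)$. By i), the irreducible factors of $T^N-uh^a$ over
$k(X)$ all have degree $\geq2$. For $z$ outside a thin subset of $k$, their
specializations remain irreducible over $L$, and (2) holds. The ring of integers
of $k$ is not thin, by Hilbert's irreducibility theorem (\cite{S}, Chapter 9). So
infinitely many $z$ satisfy both (1) and (2).

\medskip
Take such a $z$. By ii), we can write $h^a(p)\OO_L=\mathfrak b_a^N$, and
$a\mapsto\mathfrak b_a$ induces a homomorphism $\Z^6\to\Pic\OO_L$. Let $\Lambda$
be its kernel. For $a\in\Lambda$, we have $h^a(p)=u\gamma^N$ with $u\in\OO_L^*$
and $\gamma\in L^*$, and $a\mapsto u$ defines a homomorphism
$$\psi:\Lambda\to W/W^N.$$
By (2), the kernel of $\psi$ lies in $m\Z^6$. The image of $24\Lambda$ in
$(\Z/m\Z)^6$ is therefore a quotient of $\psi(24\Lambda)$. The latter is a
subquotient of $W^{24}$, so it is generated by two elements.

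Any two elements of $\Z^6$ lie in a direct summand of rank $2$. So there is a
surjection $\Z^6\to(\Z/m\Z)^4$ which vanishes on $24\Lambda$. As $m=24n$, its
reduction modulo $n$ vanishes on $\Lambda$. Thus the subgroup $\Z^6/\Lambda$ of
$\Pic\OO_L$ has $n$-rank $\geq4$. Since $\Pic\OO_L$ is a quotient of $\Cl L$, we
obtain $\rk_n\Cl L\geq4$.

Finally, $X$ has genus $\geq2$. By Faltings' theorem \cite{F}, each field $L$
arises from only finitely many $z$. This proves Theorem 1 b).

\section{Construction of the curve $Y$}

\subsection{Construction of $F$, $D$ and $Y$}

Let $F$ be the elliptic curve $U^3-V^3=2$, with origin $O=(1:1:0)$, and
$\pi:D\to F$ the double cover given by
$$U^3=s^2+1,\qquad V^3=s^2-1.$$
On $F$, the function $s^2=V^3+1$ has nine simple zeros and three triple poles,
one of which is $O$. So $\pi$ is ramified above $O$, and $D$ has genus $7$.

Let $E_0$ be the curve $y^2=x^3+1$, on which $\Z[\omega]$ acts by
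$[\omega](x,y)=(\omega x,y)$. The map $\varphi(U,V)=(UV,V^3+1)$ is an isogeny
$F\to E_0$. The curves $y^2=x^3\pm1$ have rank $0$ over $\Q$ (they are 36A and
144A in \cite{C}), and they are isogenous to their twists by $-3$. Hence $E_0(k)$
is finite.

Since $U^6-V^6=4s^2$, we have four morphisms $D\to E_0$, all of which change sign
with $s$:
$$R_1=(V,s),\quad R_2=(-U,is),\quad
R_3=\Bigl(-\frac{V^2}{U^2},\frac{2s}{U^3}\Bigr),\quad
R_4=\Bigl(-\frac{U^2}{V^2},\frac{2is}{V^3}\Bigr).$$
Under $(U,V,s)\mapsto(\omega^aU,\omega^bV,s)$, the forms $R_j^*(dx/y)$ are
multiplied by $\omega^b$, $\omega^a$, $\omega^{a+2b}$ and $\omega^{2a+b}$. These
four characters are distinct, so the forms are linearly independent. Thus
$M_0=\sum_j\Z[\omega]R_j$ has rank $8$, and its nonzero elements are nonconstant.

Let $J$ be the Jacobian of $D$, let $g(U,V,s)=(\omega U,\omega^2V,s)$, and let
$A=(1-g^*)J$. The quotient $D/\langle g\rangle$ is the curve $s^4=(UV)^3+1$, of
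genus $3$. So $A$ has dimension $4$. For $R\in M_0$ we have
$$R+R\circ g+R\circ g^2=0.$$
Consequently the homomorphism $E_0^4\to J$ given by the $R_j^*$, whose kernel is
finite, has its image in $A$. So $A$ is $k$-isogenous to $E_0^4$, and $A(k)$ is
finite.

For $R\in M_0$, let $\delta\in J(k)$ be the class of
$\br{\varphi\pi}R\simeq\br\pi{\hat\varphi R}$. As $\varphi\pi\circ g=\varphi\pi$,
we have $\delta+g^*\delta+(g^2)^*\delta=0$, whence $3\delta\in A(k)$. So $\delta$
has finite order.

The Lemma therefore applies to $\pi:D\to F$ and to a multiple $M$ of
$\hat\varphi M_0$. Let $c$ be the corresponding integer, $N=cn$ and $Y=D_N$. The
kernel of the map $M\to\Pic(Y_{\bar k})$ lies in $nM$. Its image is a finite
group of $k$-rational classes, and contains $(\Z/n\Z)^8$. As $Q:Y\to F$ is a
double cover, this proves Theorem 2 a). Note that the involution $\iota$ of this
cover acts by $-1$ on these classes, and that it fixes a $k$-rational point $p_0$
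above $O$.

\subsection{Conditions on $Q$ for the $n$-rank of $\Cl L$ to be $\geq 8$}

Let $n$ be odd, and let $K$ contain $\zeta_n$ and $\zeta_{24}$. Then $K$ contains
$k$ and $\sqrt2$. The twist of $E_0$ by $2$ is $y^2=x^3+8$. Its point $(1,3)$ has
infinite order, since its double has abscissa $-7/4$. So $F(K)$ is infinite.

Represent a basis of the group $(\Z/n\Z)^8$ of 2.1 by $k$-rational divisors $B_j$
whose supports avoid $p_0$. Choose $h_j\in k(Y)$ with $\dv h_j=nB_j$ and
$h_j(p_0)=1$. The $n$-th roots of the $h_j$ define over $K$ a geometrically
connected \'etale cover $Z\to Y$, Galois with group $(\Z/n\Z)^8$. The function
$h_j\cdot\iota^*h_j$ is a constant times an $n$-th power. Evaluation at $p_0$
shows that it is an $n$-th power. So $Z\to F$ is Galois, with group
$$G=(\Z/n\Z)^8\rtimes\{\pm1\}.$$
As $n$ is odd, the elements of order $2$ of $G$ are all conjugate, and they
generate $G$.

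Let $H$ be a proper subgroup of $G$. It does not contain all the inertia groups
above $O$. So $Z/H\to F$ is ramified, and $Z/H$ has genus $\geq2$. By Faltings'
theorem, all but finitely many $Q\in F(K)$ lift to a $K$-point of none of the
curves $Z/H$. The fibre of $Z$ above such a $Q$, taken outside the branch locus,
is the spectrum of a field $L'$, Galois over $K$ with group $G$. It contains the
quadratic extension $L=K(p)$, where $p$ is a point of $Y$ above $Q$.

By the Chevalley--Weil theorem (\cite{S}, 4.2), $L'/L$ is unramified outside the
primes above a finite set $\Sigma$ of primes of $K$, independent of $Q$. Impose
\begin{equation}
Q\ \hbox{ is sufficiently close to $O$ in $F(K_\pp)$, for all $\pp\in\Sigma$.}
\end{equation}
This holds on a subgroup of finite index of $F(K)$, hence for infinitely many
$Q$. As $p_0$ is the only point above $O$, the point $p$ is then close to $p_0$
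at each prime of $L$ above $\Sigma$. So the $h_j(p)$ are close to $1$, and are
$n$-th powers in the completions at these primes. Since $L$ has no real place,
$L'/L$ is everywhere unramified.

The odd part of $\Cl L$ is the direct sum of the odd part of $\Cl K$ and of the
subgroup on which the conjugation of $L/K$ acts by $-1$. By class field theory,
this second summand maps onto $\mathrm{Gal}(L'/L)\simeq(\Z/n\Z)^8$. Hence
$\rk_n\Cl L\geq8+\rk_n\Cl K$. Faltings' theorem, applied to $Y$, shows that the
fields $L$ so obtained are infinite in number. This proves Theorem 2 b).

\end{document}
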